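# Independent Gillespie trajectories at constant cost per binary word

Claude

*Autonomous unpublished manuscript*

**Abstract.** We show that $M$ independent, exact trajectories of any mass-action reaction network can be advanced by one reaction each with a bounded average number of operations on $M$-bit words. The bound depends only on the stoichiometry. It does not depend on $M$, on the number of molecules $N$, or on the rate constants, which may be arbitrary positive real numbers. The resulting gain over serial simulation is of order $M$, and we prove that this order is optimal. The existing bitwise algorithm needs of order $\log N$ operations per step, assumes unit rate constants, and produces correlated trajectories.

## 1. Introduction

When a chemical species is present in small numbers, a single reaction event can decide the fate of the whole system. Rate equations miss such effects, and one has to sample the underlying Markov process. The Gillespie algorithm [1] does this exactly, but it pays for every reaction of every trajectory, and accurate statistics require many independent trajectories.

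This cost has been reduced in several ways. Tau-leaping groups reactions together at the price of a bias [2]. Rejection methods remain exact and make each event cheaper, but still spend at least one operation on it [3, 4]. Other exact methods skip intermediate states, by sampling exits from sets of states [5] or by treating reactions in batches [6, 7]. In particular, Petrack and Doty simulate $K\ge N^{5/4}$ reactions among $N$ molecules in time $K/\sqrt N$ up to logarithms, provided that a fixed fraction of molecular encounters is reactive [7]. Batching does not give the order of the reactions, and its advantage vanishes at small $N$. Further gains come from hardware, through graphics processors [8] or reduced precision [9].

The work closest to ours is that of Castellana and Lacoste [10]. Following multispin coding [11], they assign one copy of the system to each of the $M$ bits of a word. For Frank's model of homochirality [12] and $M=64$, they measure gains of about 15 to 60. Their algorithm has four limitations:

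- Carry propagation costs of order $\log N$ operations per step, so the gain decays with $N$.
- All rate constants equal one. General constants are left as an open problem.
- The total number of molecules must be conserved, and steps are lost on ghost reactions.
- The copies share their random numbers, and are therefore correlated.

Here we remove all four. For any fixed mass-action network, we generate $M$ independent sequences of $K$ reactions with an expected number

$$
O\big(K+(\log 2M)^c\big)
$$

of word operations, where $c$ is an absolute constant. The main idea is to let the copies advance at different speeds. We arrange the data so that a copy rarely needs more than a few digits, and a copy that needs more waits for an infrequent, longer pass through memory.

Several ingredients are known. Rejection against power-of-two bounds, and against bounds that are rarely refreshed, appears in Refs. [3, 4]. Digit-by-digit sampling is due to Knuth and Yao [13]. Visiting distant memory at geometrically decreasing frequency comes from the oblivious simulation of Turing machines [14], and Vitányi showed that counters with a zero test can be simulated obliviously at constant cost per step [15]. Words of independent bits with a common bias were studied in Ref. [16]. Our contribution is to sample reactions exactly, at constant cost, when the probabilities differ between copies and depend on all the digits of unbounded, changing occupancies.

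Section 2 introduces the networks, and Section 3 rewrites the Gillespie algorithm in terms of coin tosses. Section 4 gives the bitwise algorithm. In Section 5 we bound its cost and prove optimality, and Section 6 discusses the scope of the results. All results are operation counts, and we report no timings. Logarithms are in base two.

## 2. Frank's model and mass-action networks

Frank's model has two enantiomers L and R and an achiral species A, with reactions

$$
\mathrm{A+L}\xrightarrow{k_{\rm A}}2\,\mathrm L,\qquad
\mathrm{A+R}\xrightarrow{k_{\rm A}}2\,\mathrm R,\qquad
\mathrm{L+R}\xrightarrow{k_{\rm I}}2\,\mathrm A .
\tag{1}
$$

Their propensities are $k_{\rm A}N_{\rm A}N_{\rm L}$, $k_{\rm A}N_{\rm A}N_{\rm R}$ and $k_{\rm I}N_{\rm L}N_{\rm R}$.

More generally, consider occupancies $\mathcal N=(N_1,\dots,N_d)$ and reactions $r=1,\dots,J$. Reaction $r$ requires $\alpha_{ri}$ molecules of species $i$, changes the state by a vector $\nu_r$, and has propensity

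$$
a_r(\mathcal N)=k_r\prod_{i=1}^d N_i(N_i-1)\cdots(N_i-\alpha_{ri}+1)=k_r\prod_{f\in F_r}z_f .
\tag{2}
$$

Here $F_r$ is the set of pairs $f=(i,q)$ with $0\le q<\alpha_{ri}$, and the integers $z_f=N_i-q$ are called *factors*. Volume and symmetry coefficients are absorbed in the real number $k_r>0$. We write $g=\max_r|F_r|$ for the highest reaction order, and we call the integers $\alpha_{ri}$ and $\nu_{ri}$ the *stoichiometry*. No conservation law is assumed.

A reaction is *enabled* if all its factors are positive; otherwise its propensity is zero. A state with no enabled reaction is *absorbing*.

## 3. Gillespie algorithm

Let $Z=\sum_r a_r$. An exact algorithm must draw the next reaction $r$ and the waiting time $\tau$ with joint density $a_r\exp(-Z\tau)$ [1]. We now do so without evaluating any propensity.

Suppose that each factor comes with an integer *scale* $s_f$ such that

$$
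2^{s_f-2}\le\max(|z_f|,1)<2^{s_f+1}.
\tag{3}
$$

The scales may depend on the past trajectory, but they change only when a reaction fires. Write $k_r=\mu_r2^{\kappa_r}$, with $\kappa_r$ an integer and $1/2\le\mu_r<1$, and define the *exponent*

$$
e_r=\kappa_r+\sum_{f\in F_r}(s_f+1).
\tag{4}
$$

For an enabled reaction,

$$
a_r=2^{e_r}\,\mu_r\prod_{f\in F_r}\frac{z_f}{2^{s_f+1}},
\qquad \frac18\le\frac{z_f}{2^{s_f+1}}<1 .
\tag{5}
$$

Let $J'$ be the smallest power of two with $J'\ge J$. The algorithm repeats the following *trial*:

1. Halt if the state is absorbing. Otherwise find the *leader* $r^*$, the enabled reaction with the largest exponent, breaking ties by index.
2. Draw $r$ uniformly in $\{1,\dots,J'\}$. If $r>J$ or $r$ is not enabled, go to point 5.
3. Toss independent coins with success probabilities $2^{-(e_{r^*}-e_r)}$, $\mu_r$, and $z_f/2^{s_f+1}$ for each $f\in F_r$.
4. If all coins succeed, fire the reaction: set $\mathcal N\to\mathcal N+\nu_r$ and update the scales.
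5. Advance the time by $E/\Lambda$. Here $E$ is a fresh unit exponential variable, and $\Lambda=J'2^{e_{r^*}}$ is evaluated at the start of the trial.

By Eq. (5), a trial fires reaction $r$ with probability $a_r/\Lambda$. A failed trial changes neither the state nor the scales. Summing over the number of trials, the joint density of the next reaction and its waiting time is

$$
\sum_{i\ge1}\Big(1-\frac Z\Lambda\Big)^{i-1}\frac{a_r}{\Lambda}\,
\frac{\Lambda^i\tau^{i-1}}{(i-1)!}\exp(-\Lambda\tau)=a_r\exp(-Z\tau).
\tag{6}
$$

This does not depend on the scales, so the procedure is exact. Moreover, each trial fires a reaction with probability

$$
\frac Z\Lambda\ge\frac{a_{r^*}}{\Lambda}\ge\epsilon\equiv\frac1{2J'8^{g}},
\tag{7}
$$

whatever the occupancies and rate constants.

Point 5 has no influence on points 1–4. We therefore generate the reaction sequence first and supply the times afterwards.

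## 4. Bitwise Gillespie algorithm

A *word operation* is an AND, OR, XOR or NOT of $M$-bit words, a memory access, or the drawing of a word of $M$ independent fair bits. Loop and address bookkeeping has unit cost, as usual. Words are written in bold face, and bit $m$ of each word belongs to copy $m$.

We first explain why each copy needs its own random bits. Suppose that the copies have independent, identically distributed initial states but share their random numbers, as in Ref. [10]. They are then independent only conditionally on those numbers. For an observable $\phi$,

$$
\operatorname{Var}\Big(\frac1M\sum_{m=1}^M\phi^m\Big)=v+\frac{\operatorname{Var}\phi-v}{M},
\qquad v=\operatorname{Var}\,\mathbb E[\phi\mid\text{shared numbers}].
\tag{8}
$$

If $v>0$, the effective number of samples is at most $\operatorname{Var}\phi/v$, however large $M$ is. This does occur in Ref. [10]. Let all three species be present initially, and let $\phi$ indicate that the first step fires reaction 1. The smallest value of the shared random integer forces $\phi=1$ in every copy, and the largest forces $\phi=0$, so $v>0$.

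We now describe each copy as a small machine with a finite control and one head, which moves on a tape of cells $x=1,2,\dots$. The tape has a fixed number of parallel tracks, so each cell holds a fixed number of bits. In one *move*, the machine reads the scanned cell and one fair bit. It then rewrites the cell, changes its control state, shifts the head by at most one cell, and may emit a symbol from a finite alphabet.

The word $\mathbf b_{x,\beta}$ holds bit $\beta$ of cell $x$ for all copies. The word $\mathbf h_x$ marks the copies whose head is on cell $x$, with $\mathbf h_0=\mathbf 0$. A fixed number of further words hold the control states. A *sweep of length $w$* consists of the following steps:

a) Compute the mask $\boldsymbol\xi=\bigvee_{x\le w}\mathbf h_x$ of the copies that will move. It plays the role of the changer word of Ref. [10].

b) Collect the scanned bits $\bigvee_{x\le w}(\mathbf h_x\wedge\mathbf b_{x,\beta})$.

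c) Draw one random word and evaluate the transition rule, which is a fixed Boolean circuit. This gives the new bits $\mathbf b'_\beta$, the new control states, the emitted symbols, and the direction masks $\mathbf d_-,\mathbf d_0,\mathbf d_+$. Copies outside $\boldsymbol\xi$ keep their control state, are assigned to $\mathbf d_0$, and emit a blank.

d) For $x\le w$, set $\mathbf b_{x,\beta}\to(\mathbf h_x\wedge\mathbf b'_\beta)\vee(\neg\mathbf h_x\wedge\mathbf b_{x,\beta})$.

e) Simultaneously for $x\le w+1$, set $\mathbf h_x\to(\mathbf h_{x-1}\wedge\mathbf d_+)\vee(\mathbf h_x\wedge\mathbf d_0)\vee(\mathbf h_{x+1}\wedge\mathbf d_-)$.

f) Append the words of emitted symbols to the *record*.

A sweep costs $O(w)$ word operations. It performs one move of every copy whose head lies in the first $w$ cells, and leaves the others unchanged.

The algorithm runs in *ticks* $n=1,2,\dots$. At tick $n$ it performs one sweep of length $2^j$, where $4^j$ is the largest power of four dividing $n$. A *routine* is a sequence of moves that starts and ends on cell 1. To a routine of $\sigma$ moves we assign the *charge* $4\sigma^3$.

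**Lemma 1.** *The first $n$ ticks cost $O(n)$ word operations. The number of ticks taken by a routine is at most its charge. Given their initial tapes, the copies are independent, and each one is driven by independent fair bits.*

*Proof.* The total length of the first $n$ sweeps is at most $\sum_{j\ge0}(n/4^j)2^j=2n$.

Before each move of a routine of $\sigma$ moves, the head is on a cell $x\le\sigma$. Let $2^j$ be the smallest power of two with $2^j\ge x$. Any $4^j$ consecutive ticks include a sweep of length at least $2^j$, and $4^j<4\sigma^2$. The routine thus ends within $4\sigma^3$ ticks.

The schedule is fixed in advance, and copy $m$ depends only on bit $m$ of each word, so the copies are independent. Whether a copy moves at a tick is determined before that tick's random word is drawn. The bits that it actually uses are therefore independent and fair. ∎

### 4.1. Arithmetic

By Lemma 1, a routine may take a number of moves polynomial in $j$, provided that it is needed with frequency $O(2^{-j})$. Copying, reversing, adding and comparing strings of $O(j)$ digits all take polynomially many moves by the schoolbook methods, including the erasure of scratch tracks.

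The difficulty is that updating an integer involves its least significant digits, whereas tossing a coin involves its most significant ones. Both ends must be near cell 1. We therefore store a signed integer $z$ in a *register*

$$
z=\bar z+u_+-u_- .
\tag{9}
$$

The *anchor* $\bar z$ is written with its sign in cell 1 and its most significant digit first. Let $s$ be the number of binary digits of $|\bar z|$, with $s=0$ if $\bar z=0$. The *counters* $u_\pm$ have $\ell=\lfloor s/2\rfloor$ digits each, are written with the least significant digit first, and start at zero. Each of the three strings has its own track, begins in cell 1, and is followed by an end mark.

By construction,

$$
|z-\bar z|\le2^\ell-1 .
\tag{10}
$$

If $s\le1$, then $z=\bar z$. If $s\ge2$, then $2^{s-1}\le|\bar z|<2^s$. In that case $z$ has the sign of $\bar z$, and

$$
2^{s-2}\le2^{s-1}-2^\ell+1\le|z|<2^s+2^\ell\le2^{s+1}.
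$$

In all cases the sign of $z$ can be read in cell 1, and $s$ is a scale for $z$ in the sense of Eq. (3). Equation (3) also implies that two values $z,z'$ with scales $s,s'$ satisfy

$$
|s'-s|\le3+\log(1+|z'-z|).
\tag{11}
$$

Each routine below has an integer *depth* $j\ge0$ and takes a number of moves polynomial in $j+1$. Its charge is therefore $O((j+1)^{c_0})$, for an absolute constant $c_0\ge1$.

#### 4.1.1. Sum and subtraction

To add one to $z$ we increment $u_+$, and to subtract one we increment $u_-$. The depth of this *unit update* is the number of digits through which the carry passes.

If the carry reaches the end mark, we *rebuild* the register. We compute the new value of $z$, make it the anchor, and reset both counters to zero with their new length. A rebuild has depth $\ell$ and handles $O(\ell+1)$ digits, because $s\le2\ell+1$. It reports the change of scale to the control, which is possible because Eq. (11) bounds this change.

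**Lemma 2.** *For any initial value and any sequence of unit updates, the first $n$ updates of a register have total charge $O(n)$.*

*Proof.* Between rebuilds, each counter starts at zero and only increases. Its $i$th increment can have depth at least $j$ only if $2^j$ divides $i$. Hence at most $n2^{-j}$ of the first $n$ updates have depth at least $j$. The total charge is $O\big(n\sum_j2^{-j}(j+1)^{c_0}\big)=O(n)$. ∎

#### 4.1.2. Multiplication

The product in Eq. (5) is realized as the joint success of independent coins, so no numbers are multiplied. It remains to toss these coins. The binary digits of each $\mu_r$ are stored on a read-only track, most significant first.

**Lemma 3.** *Let $z>0$ and $D\ge0$ be stored in registers, and let $s$ be the scale of $z$. Coins with success probabilities $\mu_r$, $2^{-D}$ and $z/2^{s+1}$ can be tossed exactly by routines that leave the registers unchanged. Whatever the tape contents, the depth of each routine satisfies*

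$$
\mathbb P(\text{depth}>j)\le3\cdot2^{-j}.
\tag{12}
$$

*Proof.* For $\mu_r$, compare fair bits with the successive digits of $\mu_r$ until they differ, and succeed if the random bit is the smaller [13]. The depth is the position of the first difference, which exceeds $j$ with probability $2^{-j}$.

For $2^{-D}$, let $G$ be the number of ones drawn before the first zero, and write it in unary. We must succeed exactly when $G\ge D$, an event of probability $2^{-D}$. Inspect the first $G+1$ cells of a counter track of $D$ to see whether $\ell>G$. If so, then $D\ge2^{2\ell-2}\ge\ell>G$, and the coin fails. If not, the register has $O(G+1)$ digits, and we compute $D$ and compare. The depth is $G$, which obeys Eq. (12).

For $z/2^{s+1}$, we must decide whether $U<z$, where $U$ is a uniform integer with $s+1$ digits. Draw the digits of $U$ starting from the most significant. For $j=1,\dots,\ell$, let $U_j$ and $\bar z_j$ be the integers formed by the first $j$ digits of $U$ and of $\bar z$, the latter padded to $s+1$ digits. If $|U_j-\bar z_j|\ge2$, then

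$$
|U-\bar z|>2^{s+1-j}>2^\ell>|z-\bar z| .
$$

In this case $U<z$ if and only if $U_j<\bar z_j$, and we stop at depth $j$. If no decision has been reached after $\ell$ digits, we draw the rest of $U$, compute $z$ and compare. This case has depth $\ell$ and involves $O(\ell+1)$ digits. At most three of the $2^j$ values of $U_j$ leave the comparison undecided, which gives Eq. (12). ∎

### 4.2. Program of one copy

Each copy has one register for every factor $z_f$, and the scale of that register serves as $s_f$. It also has one register for every difference

$$
D_{rr'}=e_r-e_{r'} .
\tag{13}
$$

Storing all the differences is what makes the cost independent of the rate constants. When a fast reaction becomes disabled, the leading exponent may drop by an arbitrary amount. The machine then simply consults other registers, and nothing needs to be rescaled.

A trial proceeds as follows. The signs of the $z_f$ and $D_{rr'}$, all in cell 1, determine the enabled reactions and the leader. The index $r$ is drawn with $\log J'$ fair bits, and at most $g+2$ coins are tossed by Lemma 3.

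If $r$ fires, each factor $f=(i,q)$ receives $|\nu_{ri}|$ unit updates. Whenever a scale $s_f$ changes, the $D_{rr'}$ are corrected by unit updates according to Eq. (4). By Eq. (11), the number of unit updates per reaction is bounded in terms of the stoichiometry.

At the end of the trial, the machine emits one symbol. It contains the leader, the reaction fired if any, and the changes of the scales $s_f$, so only finitely many symbols are possible. In an absorbing state the machine emits a halting symbol and stays idle.

The program depends only on the stoichiometry. The initial registers and the digits of the $\mu_r$ form its input, which we take as given in word form. The first $n$ ticks touch only $O(\sqrt n)$ cells, so infinite binary expansions cause no difficulty.

## 5. Efficiency gain

We now bound the cost of the whole word, including the wait for the slowest copy.

**Theorem 1.** *There is an absolute constant $c$, and for each stoichiometry a constant $C$, with the following property. Take any $M$, any initial states and any positive rate constants, which may differ between copies. Then:*

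*(i) The $M$ recorded reaction sequences are independent, and each has exactly the law given by the Gillespie algorithm.*

*(ii) There is a random variable $Y\ge0$, with $\mathbb EY\le C(\log 2M)^c$, such that for all $K\ge1$ every copy has fired $K$ reactions or halted within $CK+Y$ word operations.*

*Proof.* Part (i) follows from Lemmas 1 and 3 and Eq. (6).

For part (ii), Lemma 2 shows that the updates for the first $K$ reactions of a copy have charge $O(K)$. In Appendix A we deduce from Eqs. (7) and (12) that all its other moves have charge at most $O(K)+y^m$. Here $y^m\ge0$ does not depend on $K$, and $\mathbb E\max_my^m=O((\log2M)^c)$. By Lemma 1, the number of ticks is at most the largest total charge of a copy, and the number of word operations is at most a constant times the number of ticks. ∎

To stop after a prescribed $K$, one adds a register that counts down from $K$ and tests the word of halted copies.

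We next restore physical time. Listing all $MK$ waiting times would take $MK$ operations, so we draw only those sums of waiting times that are needed. This uses *scalar operations*: reading a bit, real arithmetic, elementary functions and uniform variates. They have unit cost, as in the usual accounting of the serial algorithm.

**Theorem 2.** *Let the algorithm run for $n\ge2$ ticks, with $n$ a power of two. After $O(n)$ further word operations, the state of any copy at any physical time covered by its record can be obtained with $O(\log^3n)$ expected scalar operations. The answers to any sequence of such queries have the joint law of $M$ independent continuous-time trajectories.*

*In particular, let $\bar K<\infty$ be the expectation of the largest number of reactions fired by a copy in $[0,T]$. Then $M$ independent, exact samples of the state at time $T$ have expected total cost*

$$
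O\big(\bar K+M\log^3(\bar K+2M)\big).
\tag{14}
$$

*All implied constants depend only on the stoichiometry.*

The proof is in Appendix B.

Define the gain $Q$ as the cost of $M$ serial runs divided by the cost of one bitwise run, as in Ref. [10] but with expected operation counts in place of run times. For a fixed network, $M$ serial runs of $K$ reactions cost $\Theta(MK)$. Theorem 1 therefore gives

$$
Q=\Theta(M)\qquad\text{for }K\ge(\log2M)^c,
\tag{15}
$$

uniformly in the occupancies and rate constants. By Theorem 2, observing the copies at a fixed physical time adds only a lower-order cost in long runs.

The linear term in Theorem 1 cannot be reduced.

**Proposition 3.** *Consider Frank's model with $k_{\rm A}=k_{\rm I}$ and initial occupancies all equal to $N/3$, and let $K\le N/6$. Any algorithm that generates $M$ independent, exact sequences of $K$ reactions from fair $M$-bit words uses at least $K/4$ word operations on average.*

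*Proof.* A reaction lowers each occupancy by at most one, so all occupancies remain at least $N/6$. Also, $N_{\rm A}N_{\rm L}+N_{\rm A}N_{\rm R}+N_{\rm L}N_{\rm R}\le N^2/3$. At every step, each of the three reactions thus has probability at least $1/12$, and hence at most $5/6$. The output has entropy at least $MK\log(6/5)>MK/4$. An exact sampler uses on average at least as many fair bits as the entropy of its output [13], and one operation supplies at most $M$ of them. ∎

The table compares the methods for a fixed network and long runs. The notation $\tilde O$ hides logarithmic factors.

| Method | Cost per reaction and per copy | Rate constants | Independent copies | Full reaction sequence |
|---|---|---|---|---|
| Serial [1, 3, 4] | $\Theta(1)$ | arbitrary | yes | yes |
| Batching [7] | $\tilde O(N^{-1/2})$, if a fixed fraction of encounters is reactive | arbitrary | yes | no |
| Bitwise [10] | $\Theta(M^{-1}\log N)$ per step, real or ghost | equal to one | no | yes |
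| This work | $\Theta(M^{-1})$ | arbitrary | yes | yes |

The last row counts real reactions only, and this distinction can be large. In Frank's model with $N_{\rm L}=N-1$ and $N_{\rm A}=1$, a step of Ref. [10] is a real reaction with probability $2/N$, whereas Eq. (7) holds in every non-absorbing state.

## 6. Discussion

We have shown that a word of $M$ bits can carry $M$ independent Gillespie simulations at constant amortized cost per reaction. The decay of the gain with $N$ found in Ref. [10] is thus not intrinsic to bitwise simulation. The question raised there about general rate constants also has a positive answer, which requires no floating-point multiplication. Since the copies may have different rate constants, the same algorithm applies to parameter scans.

The result has three limits. First, it concerns scaling. The constant $C$ given by our proof is large and grows with the size of the network, and we do not claim that a literal implementation would beat the timings of Ref. [10] on 64-bit hardware. For moderate $N$, Appendix C gives a simpler circuit for Frank's model. It keeps independence and arbitrary rate constants, and costs $O(\log N+\log M)$ operations per step with small constants.

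Second, the gain is in the number of trajectories, since a single trajectory is not accelerated.

Third, optimality refers to complete reaction sequences, which determine, for example, extrema and the order in which species go extinct. If only a few states per trajectory are wanted and $\sqrt N\gg M$, batching [6, 7] has the better bound whenever its assumptions hold.

A natural next step is to replace the tape machine by circuits tailored to a given network and to measure their speed on wide registers. It is also open whether the dependence on the number of reactions can be made linear while keeping the bound uniform in the rate constants.

## Appendix A. Cost of the slowest copy

Fix a copy. Below, $C_1,C_2,\dots$ depend only on the stoichiometry, and $\|\cdot\|_p$ is the $L^p$ norm, with $p\ge1$.

Let $\mathcal F_k$ be the history of the copy up to the end of its $k$th reaction, or up to its halt if that comes first. Let $W_k$ be the charge of all moves other than unit updates between reactions $k-1$ and $k$. Halting has bounded charge, and all later $W_k$ are zero.

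By Eq. (12), the depth $j$ of a coin satisfies $\|j+1\|_p=O(p)$, conditionally on everything before the toss. A trial contains at most $g+2$ coins and, apart from unit updates, a bounded number of other moves. Its contribution to $W_k$ thus has conditional $L^p$ norm at most $C_1p^{c_0}$.

By Eq. (7), an $i$th trial is needed with probability at most $(1-\epsilon)^{i-1}$, and whether it is needed is known before it starts. Conditionally on $\mathcal F_{k-1}$, Minkowski's inequality gives

$$
\|W_k\|_p\le C_1p^{c_0}\sum_{i\ge1}(1-\epsilon)^{(i-1)/p}\le\frac{C_1}{\epsilon}\,p^{c_0+1},
\tag{A.1}
$$

where we used $(1-\epsilon)^{1/p}\le1-\epsilon/p$. In particular, $\mathbb E[W_k\mid\mathcal F_{k-1}]\le C_2\equiv C_1/\epsilon$.

Consider the martingale $V_K=\sum_{k\le K}(W_k-\mathbb E[W_k\mid\mathcal F_{k-1}])$, and let $V_n^*=\max_{K\le n}|V_K|$. For $p\ge2$, Burkholder's inequality [17] states that

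$$
\|V_n\|_p\le(p-1)\Big\|\Big(\sum_{k\le n}(V_k-V_{k-1})^2\Big)^{1/2}\Big\|_p .
$$

Together with Doob's and Minkowski's inequalities and Eq. (A.1), this yields

$$
\|V_n^*\|_p\le p\Big(\sum_{k\le n}\|V_k-V_{k-1}\|_p^2\Big)^{1/2}\le C_3\,p^{c_0+2}\sqrt n .
\tag{A.2}
$$

Set $y=\sup_{K\ge1}(V_K-K)^+$. Then $\sum_{k\le K}W_k\le(C_2+1)K+y$ for every $K$. Split the supremum over the ranges $2^i\le K<2^{i+1}$, and use $(a-b)^+\le a^4/b^3$ for $a\ge0$ and $b>0$. This gives

$$
\|y\|_p\le\sum_{i\ge0}2^{-3i}\,\|V^*_{2^{i+1}}\|_{4p}^4\le C_4\,p^{c}\sum_{i\ge0}2^{-i}=2C_4\,p^c,
\qquad c=4c_0+8 .
$$

Finally, let $y^m$ be this variable for copy $m$, and take $p=\log2M$. Since $M^{1/p}\le2$,

$$
\mathbb E\max_my^m\le\Big(\sum_{m=1}^M\|y^m\|_p^p\Big)^{1/p}\le4C_4(\log2M)^c .
$$

This is the bound used in Theorem 1. ∎

## Appendix B. Reconstruction of physical time

We prove Theorem 2. A *block* of level $j$ is an interval of ticks $(i2^j,(i+1)2^j]$. A trial belongs to the block in which its symbol is emitted. The initial exponents of a block are those left by all previously recorded trials.

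**Summaries.** For each copy, the summary of a block lists:

- the number of firings of each reaction;
- the net change $\eta_r$ of each exponent;
- for each $r$ and $\delta$, the number $n_{r,\delta}$ of trials with leader $r$ that started with $e_r$ equal to its initial value plus $\delta$.

A block of level $j$ contains at most $2^j$ trials, so each factor changes by $O(2^j)$ within it. By Eqs. (4) and (11), both $|\eta_r|$ and $|\delta|$ are $O(j+1)$. A summary thus consists of $O(j+1)$ integers of $O(j+1)$ digits.

At level zero, the summary is a fixed Boolean function of the emitted symbol. At higher levels it is obtained from the summaries of the two halves. Firing numbers and net changes add, and

$$
n_{r,\delta}=n^{\rm left}_{r,\delta}+n^{\rm right}_{r,\;\delta-\eta_r^{\rm left}} .
\tag{B.1}
$$

To evaluate Eq. (B.1) for all copies at once, we run over the $O((j+1)^2)$ possible pairs $(\delta,\eta)$. For each pair we perform one addition, masked by the word of copies with $\eta_r^{\rm left}=\eta$. This costs $O((j+1)^3)$ word operations per block. All summaries together cost $O\big(\sum_jn2^{-j}(j+1)^3\big)=O(n)$.

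**Times.** Fix a copy and condition on the records. Group its trials into *classes* according to the leader and the value of the leader's exponent. All trials of a class $\gamma$ have the same rate $\Lambda_\gamma$. By point 5 of Section 3, a block lasts for a time

$$
\sum_\gamma S_\gamma/\Lambda_\gamma ,
$$

where $S_\gamma$ is the sum of the unit exponentials of its trials in class $\gamma$.

We generate these sums from the top down, as in gamma bridge sampling [18]. The ticks up to $n$ are partitioned into the *root* blocks $(0,1],(1,2],(2,4],\dots,(n/2,n]$. For each root and each class present in it, draw $S_\gamma$ from the gamma distribution whose shape is the number of trials in that class.

To split a block whose halves contain $n_1$ and $n_2$ trials of a class, draw an independent $B\sim\mathrm{Beta}(n_1,n_2)$. Assign $BS_\gamma$ to the first half and $(1-B)S_\gamma$ to the second. If $n_1$ or $n_2$ is zero, the split is trivial. Otherwise the two parts are independent gamma variables of shapes $n_1$ and $n_2$ [19].

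By induction, splitting every block would give independent unit exponentials for all the trials, as point 5 requires. We perform a split only when a query first needs it, and we store the result. This gives the same answers as performing all splits in advance. Different copies use independent variates.

**Queries.** To find the state at time $t$, scan the roots until their cumulative duration exceeds $t$. Then descend through successive halves to the first trial that ends after $t$. Along the way, add up the durations, firing numbers and exponent changes of the blocks passed on the left. The exponent changes identify the rates $\Lambda_\gamma$ in the current block, and the firing numbers give the state. If the copy has halted and its total duration is at most $t$, return its final state.

A query visits $O(\log n)$ blocks. In each one it reads $O(\log^2n)$ bits and draws $O(\log n)$ gamma or beta variates, each of which takes bounded expected time [19]. Its expected cost is $O(\log^3n)$.

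**Fixed horizon.** Double $n$ until every copy has halted or has total duration greater than $T$, drawing the sums for each new root once. Let $K_T$ be the largest number of reactions of a copy in $[0,T]$. The condition holds once every copy has fired $K_T+1$ reactions or halted. Theorem 1 holds for all $K$ simultaneously, so the final $n$ is $O(K_T+1+Y)$. Hence $\mathbb En=O(\bar K+(\log2M)^c)$.

The expected total cost is $O(\mathbb En+M\,\mathbb E\log^3n)$. Equation (14) follows from Jensen's inequality, applied to the concave function $n\mapsto\log^3(n+8)$, and from $(\log2M)^c=O(M)$. ∎

## Appendix C. An explicit circuit for Frank's model

Let the conserved total $N$ have $b$ binary digits. Store the thresholds $\theta_1=N_{\rm L}$ and $\theta_2=N-N_{\rm R}$ in $b$ words each, and let $k=\max(k_{\rm A},k_{\rm I})$. One step for all copies is as follows:

1. Draw $2b$ random words, which give each copy two independent uniform integers in $[0,2^b)$.
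2. Label each integer L, A or R if it lies in $[0,\theta_1)$, $[\theta_1,\theta_2)$ or $[\theta_2,N)$, respectively. Larger integers get no label.
3. If the two labels are the reactants of reaction $r$ in Eq. (1), accept that reaction with probability $k_r/k$.
4. Update $\theta_1$ and $\theta_2$, each of which changes by at most one.

Reaction $r$ fires with probability $a_r/\Lambda$, where $\Lambda=k4^b/2$ is constant. If each copy has its own exponential step durations of rate $\Lambda$, Eq. (6) shows that the dynamics is exact, and the copies are independent.

To compare an integer $U$ with a threshold $\theta$, start from $\mathbf c=\mathbf 0$ and, from the least significant digit upwards, set

$$
\mathbf c\to\mathbf c\oplus\big[(\mathbf U_i\oplus\boldsymbol\theta_i)\wedge(\mathbf c\oplus\boldsymbol\theta_i)\big].
$$

The final word marks the copies with $U<\theta$, at a cost of $4b$ logical operations. Testing $U\ge N$ takes one AND or OR per digit, because $N$ is common to all copies. A masked increment or decrement takes three operations per digit.

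A step thus uses $2(4+4+1)b+6b+O(1)=24b+O(1)$ logical operations and $2b$ random words. If $k_{\rm A}\ne k_{\rm I}$, point 3 also needs one word of biased bits. The digit comparison of Lemma 3, continued until all copies are decided, provides it in at most $\sum_{j\ge0}\min(1,M2^{-j})\le\lceil\log M\rceil+2$ rounds on average.

For comparison, a step of Ref. [10] includes 31 additions and subtractions on propensities of about $2b$ digits. At two operations per digit, these alone take about $120b$ operations. With unit rate constants, one such step corresponds to $4^b/[N(N-1)]$ steps of the present circuit, a factor between one and about four.
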